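\documentclass{amsart}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Selection by Shape Fluctuations]{On Selection by Shape Fluctuations in the Lifschitz-Slyozov-Wagner theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behavior of an infinite collection of convex particles in two or three dimensions, which move by volume preserving mean curvature flow and interact through the volume constraint. When the particles are balls this is Wagner's case of the Lifschitz-Slyozov-Wagner (LSW) model, and the behavior depends sensitively on the initial distribution of volumes. We show that arbitrarily small random deviations from spherical shape remove this sensitivity. For every bounded distribution of initial volumes, other than a single atom in dimension three, the size distribution converges to Wagner's smooth self-similar solution along a set of times of logarithmic density one. Under a doubling condition on the volumes and a further condition on the shapes, no times need be excluded. The proof combines a slicing argument for the distribution of lifetimes with a rigidity theorem for eternal solutions of the LSW system.
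\end{abstract}

\maketitle

\section{Introduction.}
In this paper we consider the selection problem in the Lifschitz-Slyozov-Wagner (LSW) theory of coarsening \cite{ls,w}. If the growth of particles is limited by attachment at their surface, then their boundaries move by volume preserving mean curvature flow. In the mean field description a typical particle is a random convex body $K_t\subset\R^n$, where $n=2$ or $n=3$. Its support function $h(\cdot,t)$, defined on the unit sphere, evolves subject to conservation of the expected volume:
\begin{gather}
\frac{\pa h}{\pa t} \ = \ \theta(t)-H[h], \qquad H[h] \ = \ \frac{1}{n-1}\tr\,(\nabla^2h+hI)^{-1}, \label{A1}\\
E|K_t| \ = \ E|K_0| \ . \label{B1}
\end{gather}
Here $H$ is the mean curvature, and a particle is removed when it has shrunk to a point. As usual in the LSW theory, contact between particles is ignored. By a solution we mean a non-negative locally bounded function $\theta(\cdot)$ for which the bodies evolving by (\ref{A1}) satisfy (\ref{B1}). After a change on a null set we then have
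\be \label{C1}
\theta(t) \ = \ E\int_{\pa K_t}H \ \Big/ \ E|\pa K_t| \ .
\ee
We write $s_t$ for the radius of a ball of volume $|K_t|$, with $s_t=0$ after removal.

The LSW system is obtained by assuming that every particle is a ball. In that case (\ref{A1}) reduces to the equation
\be \label{D1}
\frac{dr}{dt} \ = \ \theta(t)-\frac1r
\ee
for the radius. Wagner \cite{w}, and Hillert \cite{h} in the context of grain growth, predicted that solutions approach a universal self-similar solution. To state the prediction let
\be \label{E1}
W(x) \ = \ \frac{1}{(1-x)^{n}}\exp\left[-\frac{nx}{1-x}\right] \ \ {\rm for \ } 0\le x<1, \qquad \mu \ = \ \int_0^1nx^{n-1}W(x)\,dx,
\ee
with $W(x)=0$ for $x\ge1$. {\it Wagner's law} asserts that at large time, for all $x\ge 0$,
\be \label{F1}
P\big(s_t>x\sqrt{2t} \ \big| \ s_t>0\big)\ra W(x), \quad \sqrt t\,\theta(t)\ra\sqrt2, \quad (2t)^{n/2}P(s_t>0)\ra \frac{Es_0^n}{\mu} \ .
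\ee

For balls the prediction is false. There is a one parameter family of self-similar solutions, and the behavior of the initial data at the end of its support determines which of them, if any, can be approached \cite{gms,np}. The solution (\ref{E1}) is the {\it critical} member of the family. The others, which vanish like a power at the end of their support, are {\it subcritical}. In the diffusion limited case, Niethammer and Vel\'azquez \cite{nv} obtained a necessary condition for convergence to the critical solution, together with a local stability theorem. Conlon and Niethammer \cite{cn} proved global stability in a time averaged sense, for critical and subcritical data, for a class of LSW like equations. Conlon and Dabkowski \cite{cd} then proved global convergence for subcritical data. Their theorem includes (\ref{D1}) with $n=2$, and shows for example that discs with uniformly distributed areas converge to a self-similar solution different from (\ref{E1}).

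The selection problem is to identify an effect, neglected in the LSW system, which restores the critical solution. The candidates usually considered add a term to the equation. Examples are encounters between particles \cite{ls,hnv} and diffusion in the space of sizes \cite{m,cdw}. We show here that for (\ref{A1}), (\ref{B1}) no additional term is needed. It is enough to drop the assumption that the particles are exactly round. For collections of non-spherical particles the closest earlier results are the time averaged upper bounds on the rate of coarsening due to Dai \cite{d} and to Mugnai and Seis \cite{ms}.

To describe the initial data, let $w_j$ denote the component of degree $j$ in the expansion of a function $w$ in spherical harmonics. Let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on the sphere. We use the Sobolev norms
\be \label{G1}
\|w\|_k^2 \ = \ \|w_0\|^2+\|w_1\|^2+\sum_{j\ge2}\ell_j^k\|w_j\|^2, \qquad \ell_j=\frac{(j-1)(j+n-1)}{n-1} \ .
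\ee
A {\it shape} is a function $u$ with $u_0=u_1=0$ and $\|u\|_5$ small. Let $\mathcal V(u)$ be the radius of a ball having the same volume as the body with support function $1+u$. The {\it particle} $(s,u)$ is the solution of (\ref{A1}) with
\be \label{H1}
h(\cdot,0) \ = \ s(1+u)/\mathcal V(u) \ .
\ee
Thus $s_0=s$, whatever the shape. We take $s>0$ to be an arbitrary bounded random variable, normalized so that $\|s\|_\infty=1$. The shape is
\be \label{I1}
u \ = \ \xi Y+v, \qquad v=\sum_{k=1}^\infty\omega_kY_k, \qquad {\rm conditioned \ on \ } \|u\|_6\le\ve .
\ee
In (\ref{I1}) the function $Y$ is a random harmonic of degree $2$ with $\|Y\|_6=1$. The $Y_k$ are any infinite sequence of harmonics of degree at least $3$ which is orthonormal for $\|\cdot\|_6$. Before conditioning, the variables $s,Y,\xi,\omega_1,\omega_2,\dots$ are independent and $\sum\omega_k^2<\infty$ almost surely. The variable $\xi>0$ has a positive continuous density on $(0,\infty)$, and each $\omega_k$ has a positive continuous density on $\R$. An example is a centered isotropic Gaussian field in $H^6$, in which every degree $j\ge2$ has positive variance.

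\begin{theorem}
Assume that $n=2$, or that $n=3$ and $P(s<1)>0$. There exists $\ve_0>0$, which is universal if $n=2$ and depends only on the distribution of $s$ if $n=3$, such that for $0<\ve\le\ve_0$ the following holds. The system (\ref{A1}), (\ref{B1}) with initial data (\ref{H1}), (\ref{I1}) has a solution for all $t\ge 0$. For every solution there is a set $\mathcal G\subset[1,\infty)$ with
\be \label{J1}
\lim_{T\ra\infty}\frac{1}{\log T}\int_{\mathcal G\cap[1,T]}\frac{dt}{t} \ = \ 1,
\ee
such that Wagner's law (\ref{F1}) holds as $t\ra\infty$ in $\mathcal G$.
\end{theorem}

Theorem 1.1 makes no assumption on the behavior of the volume distribution at the end of its support. To remove the exceptional times we use the doubling condition
\be \label{K1}
P(1-s\le 2x) \ \le \ C\,P(1-s\le x) \quad {\rm for \ all \ } x>0.
\ee
This allows an atom at $s=1$, any power law, and any tail which oscillates between two multiples of a power law.

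\begin{theorem}
In addition to the assumptions of Theorem 1.1, suppose that (\ref{K1}) holds, that $Y$ is deterministic, and that the densities of the $\omega_k$ are log-concave. Then every solution satisfies (\ref{F1}) as $t\ra\infty$.
\end{theorem}

When $n=2$ Theorem 1.2 applies to the isotropic Gaussian example, since each particle can be rotated so as to make $Y$ deterministic. In particular, discs of equal area are stationary, and discs with uniformly distributed areas have a subcritical limit. In both cases Wagner's law holds after an arbitrarily small random deformation which preserves the area of every particle. Our proofs give no rate of convergence. They use the comparison principle for (\ref{A1}), and so do not cover diffusion limited growth.

In $\S2$ we label each particle by the initial radius of the ball which has the same lifetime. The labels satisfy the LSW system up to an error in the conservation law which vanishes at large time. We find that among particles of equal volume the ball is not the longest lived. In $\S3$ we show that each shape mode raises by $1/2$ the order to which the distribution of labels vanishes at the end of its support. Infinitely many modes then make this distribution locally exponential at most scales. This is a nonlinear analogue of a theorem of Davis and Resnick \cite{dr} on infinite sums of independent positive variables.

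The results of \cite{nv,cn} do not suffice to pass from this information to (\ref{F1}), and we use instead a rigidity theorem for eternal solutions, which is proved in $\S4$. Its proof relies on a change of variable from $\S6$ of \cite{cn}. It also uses a comparison with constant coefficients, in the spirit of \cite{cd}. Compactness comes from the sign of the Schwarzian derivative, as in the Koebe principle of one dimensional dynamics \cite{dms}. The Schwarzian derivative was used for the LSW model by Vel\'azquez \cite{v}. The proofs of the theorems are completed in $\S5$.

\section{The Evolution of a Single Particle}
Let $\theta(\cdot)\ge0$ be locally bounded and $\Theta(t)=\int_0^t\theta$. We denote by $r(t,a)$ the solution of (\ref{D1}) with $r(0,a)=a>0$ and by $T(a)\le\infty$ its lifetime, and we put $r(t,a)=0$ for $t\ge T(a)$. For $t<T(a)$ let
\be \label{A2}
\sig(t,a)=\int_0^t\frac{dt'}{r(t',a)^2} \ , \qquad b(t,a)=\frac{e^{-\sig}}{r}=\frac1a\exp\left[-\int_0^t\frac{\theta(t')\,dt'}{r(t',a)}\right].
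\ee
Then $r_a=e^\sig$ and $0<b\le1/a$. The difference of two radii increases with time, and small balls vanish quickly. Hence $T(\cdot)$ is finite on an interval $(0,a_*)$, on which it is continuous and strictly increasing. Since $d(r^2)/dt\ge-2$, we have $\sig(t,a)\ra\infty$ as $t\ra T(a)<\infty$.

Let $A[w]=\nabla^2w+wI$. The operator $A$ annihilates harmonics of degree $1$, which correspond to translations of the body. For small $w$ we have
\be \label{B2}
H[1+w]=1+\mathcal Lw+\mathcal N(w), \quad \mathcal L=-\frac{\Delta}{n-1}-1, \quad \mathcal N(w)=\sum_{k\ge2}\frac{\tr(-A[w])^k}{n-1} \ ,
\ee
and $\mathcal Lw_j=\ell_jw_j$. If we write $h=r(t,a)+e^{-\sig}V$ and use $\sig=\sig(t,a)$ as the time variable, then (\ref{A1}) becomes
\be \label{C2}
\frac{\pa V}{\pa\sig} \ = \ -(\mathcal L-1)V-b^{-1}\mathcal N(bV) \ .
\ee
The product inequality in Sobolev spaces gives
\be \label{D2}
\|A[w^1]\cdots A[w^k]\|_4 \ \le \ C^k\sum_i\|w^i\|_6\prod_{l\ne i}\|w^l\|_5 \ .
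\ee
Hence for any interval $I$ the last term of (\ref{C2}) is a convergent power series in $V$, beginning at second order. It maps a ball of radius $ca$ in $C_b(I;H^5)\cap L^2(I;H^6)$ to $L^2(I;H^4)$, with bounds which are independent of $\theta(\cdot)$.

\begin{lem}
There is a universal $\ve_1>0$ such that if $\|u\|_5\le\ve_1$, then the particle $(s,u)$ exists and is unique, either for all time or until it shrinks to a point. Up to translation $h=\rho(t)[1+u(t)]$, where $\rho$ is the average of $h$ and $u(t)$ is a shape with $\|u(t)\|_5\le\|u\|_5$. The solution depends smoothly on $(s,u)$. The solution and its lifetime are continuous in $(s,u)$, and also under locally uniform convergence of $\Theta$ with $\theta$ uniformly bounded.
\end{lem}
\begin{proof}
The linear part of (\ref{C2}) is solved in the spaces above by expansion in harmonics. The contraction principle with $a=\rho(0)$ and $I=[0,1]$ then gives local existence, smooth dependence on the data and continuous dependence on $b$. Solutions are $C^2$ on the sphere and $h-\Theta$ is $C^1$ in time. Hence the comparison principle holds, and uniqueness follows. From (\ref{A1}), (\ref{B2}), (\ref{D2}) we have
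\[
\frac12\frac{d}{dt}\|\rho u\|_5^2\le-\frac{1-C\|u\|_5}{\rho^2}\|\rho u\|_6^2, \qquad \frac{d\rho}{dt}=\theta-\frac{1+O(\|u\|_5)}{\rho} \ .
\]
Therefore $\rho^2\,d\log\|u\|_5/dt\le-(\ell_2-1)+C\|u\|_5<0$, since $\ell_2\ge2$. The solution can thus be continued as long as $\rho>0$. The lifetime is continuous because $-3\le d(\rho^2)/dt\le-1$ when $\theta\rho$ is small.
\end{proof}

\begin{lem}
If $\ve\le\ve_1$ then (\ref{A1}), (\ref{B1}) has a solution for all $t\ge0$. Every solution satisfies $\theta(t)\le C_1e^{C_1t}$, where $C_1$ depends only on $Es^n$.
\end{lem}
\begin{proof}
Let $\mathcal B(t)$ and $\mathcal A(t)$ be the numerator and denominator in (\ref{C1}). For any $\theta(\cdot)$ the function $\mathcal A$ is continuous, $\mathcal B\le C(1+\mathcal A)$, and $dE|K_t|/dt=\theta\mathcal A-\mathcal B$. Since $\rho\le2+\Theta$, the conservation law implies $\mathcal A\ge c/(1+\Theta)$. Hence $\theta\le C_1(1+\Theta)$, which gives the bound.

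Fix $t_1>0$, and consider the compact convex set of functions $\Theta$ on $[0,t_1]$ with $\Theta(0)=0$ and $0\le\Theta'\le M$. By Lemma 2.1 the mapping
\[
\Theta \ \mapsto \ \int_0^t\min\big\{M, \ \mathcal B/\max(\mathcal A,1/M)\big\}\,dt'
\]
is continuous, so it has a fixed point by Schauder's theorem. The truncations are inactive while $\mathcal A\ge C/M$. During this time (\ref{B1}) holds, whence $\mathcal A\ge ce^{-C_1t_1}$. For large $M$ the fixed point is therefore a solution on $[0,t_1]$. We let $t_1\ra\infty$ and take a convergent subsequence.
\end{proof}

From now on $\theta(\cdot)$ is a fixed solution, and $r_*(t)=r(t,a_*)$.

\begin{lem}
Suppose the initial support function of a particle is strictly larger than that of a particle with infinite lifetime. Then its volume tends to infinity, and such particles have probability zero. Furthermore
\be \label{E2}
|a_*-1|\le C\ve, \qquad \theta(t)r_*(t)\ge1-C\ve, \qquad \lim_{t\ra\infty}\sig(t,a_*)=\infty .
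\ee
\end{lem}
\begin{proof}
Let $h'>h$ be the two support functions and $d(t)=\min(h'-h)\le\rho'(t)$. At a minimum point $A[h]\le A[h']-dI$, whence $\dot d\ge d/2\rho'^2$. Thus either $d(t)\ra\infty$ or $\int^\infty\rho'^{-2}dt<\infty$. Since $d(\rho'^2)/dt\ge-3$, we have $\rho'(t)\ra\infty$ in both cases. This has probability zero by (\ref{B1}) and Fatou's lemma.

We have $a_*\le1+C\ve$, for otherwise all particles would vanish before some fixed time. The ball $r_*(\cdot)$ has infinite lifetime, so almost surely $K_t$ never contains a ball of radius larger than $r_*(t)$. Hence $a_*\ge1-C\ve$, and $H\ge(1-C\ve)/r_*$ on $\pa K_t$. The second inequality now follows from (\ref{C1}).

Suppose finally that $\sig(\cdot,a_*)\le\Sigma<\infty$. Then $r_*\ge a_*e^{-\Sigma}$. For $a<a_*$ we have $r_*(t)-r(t,a)\le(a_*-a)e^{2\Sigma}$ as long as $r(t,a)\ge r_*(t)/2$. This gives $T(a)=\infty$ for $a$ close to $a_*$, which is a contradiction.
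\end{proof}

The function $T(\cdot)$ maps $(0,a_*)$ onto $(0,\infty)$. We define the {\it label} $\Psi(s,u)$ of a particle with finite lifetime by requiring that $T(\Psi)$ be equal to that lifetime. The label is continuous, and it is strictly increasing in $s$ by comparison. In the next two lemmas we decrease the universal constant $\ve_1$ if necessary.

\begin{lem}
For $0<a<a_*$ and $\|u\|_5\le\ve_1$ there is a unique $S(a,u)$ such that the particle $(S(a,u),u)$ has label $a$. Up to translation this particle satisfies
\be \label{F2}
h=r(t,a)(1+w), \qquad \|w\|_5\le C\|u\|_5\,e^{-\sig(t,a)/2} \ .
\ee
The functions $S(a,\cdot)/a$ are bounded in $C^3$ by a universal constant, and
\begin{gather}
S(a,u)/a \ = \ 1-\sum_{j\ge2}\la_j(a)\,\ell_j\|u_j\|^2+O(\|u\|_5^3), \label{G2}\\
\la_j(a) \ = \ a\int_0^\infty\left[\frac{n-1}{2}\,\theta r-(n-2)\right]b\,e^{-2\ell_j\sig}\,d\sig \ . \label{H2}
\end{gather}
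\end{lem}
\begin{proof}
We use the Lyapunov-Perron construction of a stable manifold. Discarding the component of degree $1$, we look for a solution of (\ref{C2}) on $I=[0,\infty)$ with $e^{\sig/2}V\in C_b(I;H^5)\cap L^2(I;H^6)$. The components of degree $j\ge2$ are integrated forward from $V_j(0)=[a+V_0(0)]u_j$. The component of degree $0$ is determined by
\be \label{I2}
V_0(\sig) \ = \ \int_\sig^\infty e^{2(\sig-\sig')}\,b^{-1}[\mathcal N(bV)]_0\,d\sig' \ .
\ee
Since $\ell_j-1\ge1$ for $j\ge2$, the linear solution operator is bounded in the weighted spaces. By (\ref{D2}) we obtain a contraction on a ball of radius $Ca\ve_1$. Its fixed point has norm at most $Ca\|u\|_5$ and is analytic in $u$. Then $w=bV$ satisfies (\ref{F2}), so the particle vanishes at time $T(a)$. Thus $S=[a+V_0(0)]\mathcal V(u)$, and the $C^3$ bound follows from Cauchy's inequalities.

To first order $V_0=0$ and $V_j=ae^{-(\ell_j-1)\sig}u_j$. Bochner's identity gives
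\[
\frac{[\tr A[w]^2]_0}{n-1}=\sum_j\ell_j\big[(n-1)\ell_j+n-2\big]\|w_j\|^2 \ .
\]
Combining this with $\mathcal V(u)^n=[(1+u)\det A[1+u]]_0$, we find that
\[
\mathcal V(u)=1-\frac{n-1}{2}\sum_j\ell_j\|u_j\|^2+O(\|u\|_5^3) \ .
\]
Hence (\ref{I2}) yields (\ref{G2}) with
\be \label{J2}
\la_j(a) \ = \ \frac{n-1}{2}-a\big[(n-1)\ell_j+n-2\big]\int_0^\infty b\,e^{-2\ell_j\sig}\,d\sig \ .
\ee
Since $db/d\sig=-\theta rb$, we have $a\int_0^\infty(\theta r+2\ell_j)be^{-2\ell_j\sig}d\sig=1$, and (\ref{H2}) follows.
\end{proof}

\begin{lem}
The difference quotients of $S(\cdot,u)$ lie in $[1/2,2]$. As $a\ra a_*$ the function $S(a,\cdot)$ converges in $C^2$ on $\|u\|_5\le\ve_1/2$ to a function $S(a_*,\cdot)$, which has Lipschitz second derivative and satisfies (\ref{G2}), (\ref{H2}). There is a uniformly continuous function $\ga(\cdot)$ on $\|u\|_6\le\ve_1/2$ such that, uniformly on this set,
\be \label{K2}
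S(a',u)-S(a,u)=[\ga(u)+o(1)](a'-a) \quad {\rm for \ } a<a'\le a_*, \ \ a\ra a_* \ .
\ee
\end{lem}
\begin{proof}
Let $h$ be the particle $(s,u)$ with $s=S(a,u)$, and put $\chi=e^{-\sig}\pa h/\pa s$. Then
\[
\frac{\pa\chi}{\pa\sig}=\frac{\Delta\chi}{n-1}-\mathcal N'(w)\chi, \qquad \|\mathcal N'(w)\chi\|_2\le C\ve_1e^{-\sig/2}\|\chi\|_4, \qquad \|\chi(0)-1\|_3\le C\ve_1 \ .
\]
The non-zero eigenvalues of $-\Delta/(n-1)$ are at least $1$. The energy estimate in $H^3$ therefore shows that there is a number $\chi_\infty=1+O(\ve_1)$ with
\be \label{L2}
\sup|\chi(\cdot,\sig)-\chi_\infty| \ \le \ C\ve_1e^{-\sig/2} \ .
\ee

We show that $\chi_\infty$ is the right derivative of $\Psi(\cdot,u)$ at $s$. Let $h'$ be the particle $(s',u)$ with $s'>s$. Put $\del=\chi_\infty(s'-s)$ and $d=r(t,a+\del)-r(t,a)$, so that $\pa_\sig\log d=r/(r+d)$. By (\ref{F2}) we have for every constant $c>0$ that
\[
r^2\big(H[h]-H[h+c]\big) \ = \ \frac{rc}{r+c}\,\big[1+O(e^{-\sig/2})\big] \ .
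\]
Fix $\sig_1$ and let $\vartheta(\sig)=C_2(2e^{-\sig_1/2}-e^{-\sig/2})$, where $C_2$ is a large universal constant. Then for $\sig\ge\sig_1$ the function $h+de^{\vartheta}$ is a supersolution of (\ref{A1}), and $h+de^{-\vartheta}$ is a subsolution. By (\ref{L2}) the function $h'$ lies between them at $\sig=\sig_1$, provided $s'-s$ is small. At time $T(a)$ the particle $h'$ consequently lies between concentric balls of radii $de^{\pm\vartheta(\infty)}$. By comparison we conclude that
\be \label{M2}
\left|\log\frac{r(T(a),\Psi(s',u))}{r(T(a),a+\del)}\right| \ \le \ 2C_2e^{-\sig_1/2} \ .
\ee
Now $\pa(r^2)/\pa a=2/b$ and $\int_0^{T(a)}dt/r(t,a)=a+\Theta(T(a))<\infty$. Hence (\ref{A2}) implies that $r(T(a),a+\del)^2/\del$ has a finite positive limit as $\del\ra0$. The assertion on the right derivative follows from (\ref{M2}) on letting $s'\ra s$ and then $\sig_1\ra\infty$.

Since $\Psi(\cdot,u)$ is continuous, we obtain the bound on the difference quotients of its inverse $S(\cdot,u)$. Thus $S(a,\cdot)$ converges uniformly, and by the $C^3$ bound it converges in $C^2$. We have $\la_j(a)\ra\la_j(a_*)$ by dominated convergence in (\ref{J2}).

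To prove (\ref{K2}) fix $t_1$ and $a_1<a_*$ with $T(a_1)>t_1$. For $a_1\le a<a_*$ we have $\sig(t_1,a)\ge\sig(t_1,a_*)$, so $\chi_\infty$ is within $Ce^{-\sig(t_1,a_*)/2}$ of the average of $\chi$ at time $t_1$. This average is a continuous function of $(a,u)$ on the set $a_1\le a\le a_*$, $\|u\|_6\le\ve_1/2$, which is compact in $\R\times H^5$. Letting $t_1\ra\infty$ and using (\ref{E2}), we see that $\chi_\infty$ converges uniformly as $a\ra a_*$ to a continuous function. We take $\ga(\cdot)$ to be its reciprocal.
\end{proof}

\section{The Distribution of Labels}
For $a<a_*$ let
\be \label{A3}
m(a) \ = \ P\big(s>S(a,u)\big) \ = \ P\big(s_{T(a)}>0\big) \ ,
\ee
which is positive by (\ref{B1}). We call $u=\xi Y+v$ {\it admissible} if $Y$ is in the support of its distribution, $\xi\ge0$, $v$ is in the closed span of the $Y_k$, and $\|u\|_6\le\ve$. Every admissible $u$ is in the support of the distribution (\ref{I1}). Indeed finitely many coefficients have a positive joint density, and the remainder of the series is small with positive probability. The particle $(S(a_*,u),u)$ has infinite lifetime and $\|s\|_\infty=1$, so Lemma 2.3 implies that
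\be \label{B3}
S(a_*,u) \ \ge \ 1 \quad {\rm for \ all \ admissible \ } u.
\ee
For given $Y$ we define
\[
D(a,v) \ = \ S\Big(a, \ \sqrt{\ve^2-\|v\|_6^2}\;Y+v\Big), \qquad \|v\|_6\le\ve/2 \ .
\]

\begin{lem}
There exists $\ve_0$ as in Theorem 1.1 such that if $0<\ve\le\ve_0$, then for some $c>0$ and $a_1<a_*$ the following hold for $a_1\le a\le a_*$ and admissible $u$:
\begin{enumerate}
\item[(a)] If $S(a,u)\le1$ then $\xi\ge3\ve/4$ and $\|v\|_6\le\ve/4$.
\item[(b)] If $\xi\ge\ve/2$ then $\pa S/\pa\xi\le-c$.
\item[(c)] The Hessian of $D(a,\cdot)$ is bounded below by $c\|\cdot\|_6^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\la_j=\la_j(a_*)$. We first show that $\la_2\ge c_0>0$, with $c_0$ independent of $\ve$. If $n=2$ then (\ref{E2}) gives $\theta r_*\ge1/2$, so $\theta r_*\ge(\theta r_*+6)/13$. Hence $\la_2\ge1/26$ by (\ref{H2}) and the identity following (\ref{J2}).

If $n=3$ then $\theta=[1+O(\ve)]E\rho/E\rho^2$, where $\rho=0$ after removal. By Lemma 2.2 both $|\rho(t)-s|$ and $|r_*(t)-1|$ are at most $C(\ve+\sqrt t)$ for $t\le1$. Since $P(s<1)>0$ we have $Es>Es^2$. Hence $\theta r_*-1\ge c$ on an interval $[0,t_0]$, where $c,t_0>0$ depend only on the distribution of $s$. At all other times $\theta r_*-1\ge-C\ve$, so again $\la_2\ge c_0$ for small $\ve$.

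In both cases the square bracket in (\ref{H2}) is at least $-C\ve$, whence $\la_j\le\la_2+C\ve\le2\la_2$ for all $j$. Let $\La=\la_2\ell_2^{-5}$. Since $\ell_3/\ell_2\ge5/2$, we obtain from (\ref{G2}) that
\be \label{C3}
S(a_*,u)/a_*=1-\La\xi^2-\mathcal Q(v)+\mathcal R(u), \qquad \mathcal Q(v)\le\La\|v\|_6^2/2 \ .
\ee
Here $\mathcal Q$ is a bounded quadratic form, and the derivative of $\mathcal R$ of order $k\le2$ is $O(\ve^{3-k})$. It follows that $a_*^{-1}\pa S/\pa\xi=-2\La\xi+O(\ve^2)$, and that the Hessian of $D(a_*,\cdot)/a_*$ is at least $\La-C\ve$. This proves (b), (c) for $a=a_*$, and by Lemma 2.5 for $a$ close to $a_*$.

If $S(a,u)\le1$ and $a_*-a\le\ve^3$, then (\ref{B3}) gives $S(a_*,u)\le S(a_*,\ve Y)+2\ve^3$. Since $\|v\|_6^2\le\ve^2-\xi^2$, we conclude from (\ref{C3}) that $\La(\ve^2-\xi^2)\le C\ve^3$. This implies (a).
\end{proof}

We now fix $\ve\le\ve_0$, and allow constants to depend on the initial data.

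\begin{proposition}
For every integer $p\ge2$ there is a finite measure $\nu_p$ on $[a_1,a_*]$ such that
\be \label{D3}
\lim_{a\ra a_*}\frac{m(a)}{m_p(a)}=1, \qquad {\rm where \ } m_p(a)=\int(a_0-a)_+^p\,d\nu_p(a_0) \ .
\ee
In particular almost every particle has finite lifetime.
\end{proposition}
\begin{proof}
We work with the product measure before conditioning. Let $k=2p-2$ and $x=(\omega_1,\dots,\omega_k)$, and fix the remaining variables $\zeta=(s,Y,\omega_{k+1},\dots)$ other than $\xi$. Let $\mathcal E_a$ be the set of $(\xi,x)$ for which $u$ is admissible and $S(a,u)<s$. Let $D_0(a)$ be the minimum of $D(a,v)$ over $x$. All error terms below are uniform in $\zeta$.

By Lemma 3.1 the set $\mathcal E_a$ is non-empty exactly when $D_0(a)<s$. The function $D_0(\cdot)$ has difference quotients in $[1/2,2]$, and $D_0(a_*)\ge1\ge s$ by (\ref{B3}). Hence if $\mathcal E_{a_1}$ is non-empty there is a unique $a_0=a_0(\zeta)\le a_*$ with $D_0(a_0)=s$, and $\mathcal E_a$ is non-empty exactly when $a<a_0$. For $a\le a_0$ the minimum is attained at a unique point, which is interior by (a). Let $u^0$ be the shape with $\|u^0\|_6=\ve$ corresponding to the minimum for $a=a_0$.

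On $\mathcal E_a$ we have $S(a_0,u)\le s+2(a_0-a)$. By (b) and (c), all points of $\mathcal E_a$ are therefore within distance $C\sqrt{a_*-a}$ of $u^0$. The number $D_0(a_0)-D_0(a)$ lies between the increments of $S$ at the two minimum points, so (\ref{K2}) gives
\be \label{E3}
s-D_0(a) \ = \ [\ga(u^0)+o(1)](a_0-a) \ .
\ee
For fixed $x$ the section of $\mathcal E_a$ is an interval in $\xi$ of length
\be \label{F3}
[1+o(1)]\,\big(s-D(a,v)\big)_+\Big/\left|\frac{\pa S}{\pa\xi}(a_*,u^0)\right| \ .
\ee
On $\mathcal E_a$ the density of $(\xi,x)$ agrees, up to a factor $1+o(1)$, with its value at $u^0$. By Lemma 2.5 and (c), the Hessian of $D(a,\cdot)$ in $x$ agrees in the same sense with that of $D(a_*,\cdot)$ at $u^0$. We may therefore integrate (\ref{F3}) over $x$ by comparison with quadratic functions, and we obtain
\be \label{G3}
P(\mathcal E_a\,|\,\zeta) \ = \ [1+o(1)]\,c(\zeta)\,\big(s-D_0(a)\big)_+^{1+k/2} \ ,
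\ee
where $c(\zeta)$ is positive, bounded and independent of $a$. To get (\ref{D3}) we insert (\ref{E3}), integrate over $\zeta$ and divide by $P(\|u\|_6\le\ve)$.
\end{proof}

\begin{rem}
Suppose the series (\ref{I1}) had only $k$ terms, with $n=2$, $s\equiv1$ and $Y$ deterministic. The same computation would give $m(a)\sim c(a_*-a)^{1+k/2}$, which is a subcritical tail. The selection thus comes from the infinite number of modes.
\end{rem}

Let $Q(y)=\inf\{a:m(a)\le e^{-y}\}$ for $y>0$. Then the label $\Psi$ has the distribution of $Q(y)$, where $y$ has density $e^{-y}$. We say that a sequence $y_k\ra\infty$ is {\it regular} if there are $d_k>0$ and $C$ such that the functions $q_k(y)=[Q(y_k+y)-Q(y_k)]/d_k$ satisfy
\be \label{H3}
\lim_{k\ra\infty}q_k(y)=y \ \ {\rm for \ } y\in\R, \qquad q_k(y)\le Ce^{y/6} \ \ {\rm for \ } y\ge0 {\rm \ and \ large \ } k.
\ee

\begin{corollary}
There is a set $G\subset(0,\infty)$ of density one such that every sequence in $G$ which tends to infinity is regular. The increments $e_j=Q(j+1)-Q(j)$ satisfy $e_{j+1}\ge ce_j>0$ for large $j$.
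\end{corollary}
\begin{proof}
Define $Q_p(y)$ for large $y$ by $m_p(Q_p(y))=e^{-y}$. Then (\ref{D3}) implies that
\be \label{I3}
Q(y) \ = \ Q_p(y+o(1)) \quad {\rm as \ } y\ra\infty.
\ee
By Minkowski's inequality $m_p^{1/p}$ is convex. Hence $F_p(y)=\log Q_p'(y)+y/p$ is a non-decreasing function. Together with (\ref{I3}) for $p=2$, this gives the assertion on $e_j$.

Since $Q_p$ is bounded, the monotonicity of $F_p$ implies that $Q_p'$ is bounded, so $F_p(y)\le y/p+C_p$. For $p\ge 9$ let $B_p$ be the set of large $y$ such that
\[
|F_p(y+y')-F_p(y)|>|y'|/\sqrt p \quad {\rm for \ some \ } y'\ge-p \ .
\]
If $Z$ is large and $y\le Z$, this inequality forces $y'\le Z$. We apply the Hardy-Littlewood maximal inequality to the part of the measure $dF_p$ to the left of $2Z$. It gives $|B_p\cap[0,Z]|\le CZ/\sqrt p$ for large $Z$, with $C$ universal. For large $y\notin B_p$ we have
\be \label{J3}
\big|\log Q_p'(y+y')-\log Q_p'(y)\big| \ \le \ 2|y'|/\sqrt p \quad {\rm for \ all \ } y'\ge-p \ .
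\ee
Let $G=\bigcup_p[Z_p,Z_{p+1})\setminus B_p$. If $Z_p$ increases sufficiently fast then $G$ has density one, and the error in (\ref{I3}) is less than $1/p$ for $y\ge Z_p-p$. Now (\ref{H3}) follows from (\ref{I3}), (\ref{J3}) on taking $d_k=Q_p'(y_k)$ when $Z_p\le y_k<Z_{p+1}$.
\end{proof}

\begin{proposition}
Under the assumptions of Theorem 1.2 every sequence $y_k\ra\infty$ is regular.
\end{proposition}
\begin{proof}
Since $Y$ is deterministic, Lemma 3.1 and (\ref{B3}) show that the set of admissible $u$ with $S(a,u)<1$ shrinks to a single shape $u^*$ as $a\ra a_*$. We put $D=\infty$ for $\|v\|_6>\ve/2$ and define
\[
f_a(x) \ = \ E\big(1-x-D(a,v)\big)_+ \ , \qquad x\ge0,
\]
where the expectation is taken before conditioning. By (\ref{F3}) there is a constant $c_1>0$ such that, uniformly in $x\ge0$,
\be \label{K3}
P\big(S(a,u)<1-x\big) \ = \ [c_1+o(1)]f_a(x) \ .
\ee
Pr\'ekopa's theorem \cite{p} states that marginals of log-concave functions are log-concave. We apply it to the partial sums of $v$ and pass to the limit. Since $D(a,\cdot)$ is convex, it follows that $f_a$ is log-concave. On the other hand the derivation of (\ref{G3}), with $s=1-x$, shows that for each $p$ we have $f_a=[1+o(1)]f_{a,p}$ uniformly in $x\ge0$, where $f_{a,p}^{1/p}$ is convex.

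Choose $d=d(a)$ with $f_a(d)=f_a(0)/e$, and let $\phi_a(x)=f_a(xd)/f_a(0)$. Log-concavity gives $\phi_a(x)\ge e^{-x}$ for $x\le1$ and $\phi_a(x)\le e^{-x}$ for $x\ge1$. In the limit $a\ra a_*$ the convexity of $f_{a,p}^{1/p}$ gives the opposite inequalities, with $[1-x(1-e^{-1/p})]_+^p$ in place of $e^{-x}$. Letting $p\ra\infty$ we conclude that
\be \label{L3}
\lim_{a\ra a_*}\phi_a(x)=e^{-x} \ \ {\rm locally \ uniformly}, \qquad \phi_a(x)\le e^{1-x} \ .
\ee
Since $f_a(x)=0$ for $x\ge2(a_*-a)$, we also have $d=o(a_*-a)$.

Fix $y\ge0$ and let $a'=a+yd/\ga(u^*)$. By (\ref{K2}) we have $S(a',u)=S(a,u)+[y+o(1)]d$ whenever $u$ is admissible and $S(a,u)<1$. Hence by (\ref{K3}) the number $m(a')$ is bounded above and below by expressions of the form
\[
[c_1+o(1)]\,f_a(0)\,E\phi_a\big(y+o(1)+(1-s)/d\big) \ .
\]
From (\ref{K1}) we have $P(1-s\le xd)\le Cx^CP(1-s\le d)$ for $x\ge1$. By (\ref{L3}) the last expectation is therefore $[e^{-y}+o(1)]Ee^{-(1-s)/d}$, and so $m(a')/m(a)\ra e^{-y}$.

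Now take $a=Q(y_0)$ and write $\hat d(y_0)=d(a)/\ga(u^*)$. Since $e^{y_0}m(Q(y_0))\ra1$ by (\ref{D3}), we obtain $[Q(y_0+y)-Q(y_0)]/\hat d(y_0)\ra y$ as $y_0\ra\infty$, for each $y\ge0$. This implies that $\hat d(y_0+y)/\hat d(y_0)\ra1$. The limit in (\ref{H3}) then holds for negative $y$ as well, and the bound in (\ref{H3}) follows by summing over unit steps.
\end{proof}

\section{Eternal Solutions of the LSW System}
By (\ref{E2}) and (\ref{F2}), a particle which is present at time $t$ is a ball of radius $r(t,\Psi)$, up to a relative error in $C^2$ which tends to $0$ uniformly as $t\ra\infty$. Hence with $M=Es^n$ we have
\be \label{A4}
\lim_{t\ra\infty}\int_0^\infty r(t,Q(y))^ne^{-y}\,dy=M, \qquad \theta(t)=[1+o(1)]\frac{E[r(t,\Psi)^{n-2};\,r>0]}{E[r(t,\Psi)^{n-1}]} \ .
\ee
This is all that we shall use about the shapes from now on.

Next we observe that $\sig_a\le0$, and that the Schwarzian derivative $\sig_{aa}-\sig_a^2/2$ of $r(t,\cdot)$ has time derivative $6r_a^2/r^4\ge0$. Thus $r_a^{-1/2}=e^{-\sig/2}$ is a positive, non-decreasing and concave function of $a$ on the set where $r>0$. At time $t=T(a_0)$ the function $r(t,\cdot)$ is therefore concave on $[a_0,\infty)$, and
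\be \label{B4}
1 \ \le \ \frac{r_a(t,a)}{r_a(t,a')} \ \le \ \left(\frac{a'-a_0}{a-a_0}\right)^2, \qquad a_0<a<a' \ .
\ee

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. By an {\it eternal solution} we mean a continuous function $r(t,y)\ge0$ of $t>0,\ y\in\R$, which is positive exactly when $y>\eta(t)$ and solves (\ref{D1}) there for some $\theta(\cdot)\ge0$. We require that $\eta(\cdot)$ be continuous and increasing, and that
\begin{gather}
\int_{\R} r(t,y)^ne^{-y}\,dy \ = \ 1, \label{C4}\\
g=r_y^{-1/2} \ {\rm is \ positive, \ non\mbox{-}decreasing \ and \ concave \ for \ } y>\eta(t), \label{D4}\\
r(t,\eta(t)+1)\asymp r_y(t,\eta(t)+1)\asymp e^{\eta(t)/n}\asymp\sqrt t, \qquad \theta(t)\le C/\sqrt t \ . \label{E4}
\end{gather}
For a regular sequence $y_k$ we put $L_k=(Me^{y_k})^{1/n}$ and $t_k=T(Q(y_k))$, and we define
\be \label{F4}
r_k(t,y)=L_k^{-1}\,r\big(t_k+L_k^2t, \ Q(y_k)+d_ky\big), \qquad \theta_k(t)=L_k\theta(t_k+L_k^2t) \ .
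\ee
Then $r_k,\theta_k$ satisfy (\ref{D1}). Let $T_k(y)$ be the time at which $r_k(\cdot,y)$ vanishes.

\begin{lem}
Along a subsequence, $r_k$ converges locally uniformly to a time translate of an eternal solution, and $T_k(y)$ converges to the corresponding vanishing time for every $y$.
\end{lem}
\begin{proof}
Let $\eta$ range over a compact interval, let $k$ be large, and put $L=e^{\eta/n}$. The constants below are universal. At time $T_k(\eta)$ we have from (\ref{A4}) that
\be \label{G4}
\int_{-y_k}^\infty r_k(t,q_k(y))^ne^{-y}\,dy \ = \ 1+o(1) \ .
\ee
At this time $r_k$ is increasing in $y$, and $r_k(y)\le r_k(\eta+1)\max(1,y-\eta)$ by concavity. Hence (\ref{H3}), (\ref{A4}), (\ref{G4}) give $r_k(\eta+1)\asymp L$ and $\theta_k\le C/L$. By concavity again $\pa_yr_k(\eta+1)\le CL$.

To bound the derivative from below, let $r_\pm(t)=r_k(t,\eta\pm1)$. We have $r_+\asymp L$ on $[T_k(\eta-2),T_k(\eta)]$. Let $t'$ be the first time in this interval at which $r_-\le r_+/2$. By (\ref{B4}) the ratio $\pa_yr_k(\eta-1)/\pa_yr_k(\eta+1)$ is at most $9$ at time $T_k(\eta-2)$. Its logarithmic derivative in time is
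\[
\frac{1}{r_-^2}-\frac{1}{r_+^2} \ = \ \left(\frac{1}{r_-}+\frac{1}{r_+}\right)\frac{d}{dt}(r_+-r_-) \ ,
\]
so the ratio is still bounded at time $t'$. Hence $\pa_yr_k(t',\eta+1)\ge c[r_+(t')-r_-(t')]\ge cL$. Since $\pa_yr_k$ increases with time, the same bound holds at time $T_k(\eta)$.

It follows from (\ref{B4}) that $\pa_yr_k(\cdot,\eta+2)\asymp L$ at both ends of $[T_k(\eta),T_k(\eta+1)]$. On this interval its logarithmic derivative is $r_k^{-2}\ge c/L^2$. Together with $d(r_k^2)/dt\ge-2$, this gives
\be \label{H4}
T_k(\eta+1)-T_k(\eta) \ \asymp \ e^{2\eta/n} \ .
\ee

We choose a subsequence along which $T_k(j)$ converges for each integer $j$ and $\theta_k$ converges locally in the weak-$*$ sense. Since $(\pa_yr_k)^{-1/2}$ is concave, we may also assume that $r_k(T_k(j),\cdot)$ converges in $C^1_{\rm loc}(j,\infty)$. Continuous dependence for (\ref{D1}) gives the convergence of $r_k$ and $T_k$. By (\ref{H4}) the limit is defined on a half line in time, which we translate to $(0,\infty)$. The bounds above give (\ref{D4}) and (\ref{E4}). Finally (\ref{C4}) follows from (\ref{G4}) and (\ref{H3}) by dominated convergence.
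\end{proof}

\begin{proposition}
Every eternal solution satisfies
\be \label{I4}
\theta(t)=\sqrt{2/t}, \qquad e^{\eta(t)}=\mu(2t)^{n/2}, \qquad W\big(r(t,y)/\sqrt{2t}\big)=e^{\eta(t)-y} \ \ {\rm for \ } y>\eta(t).
\ee
\end{proposition}
\begin{proof}
For $t'<t$ we have $r(t,y)\le r(t',y)+\int_{t'}^t\theta$. By concavity and (\ref{E4}) the first term tends to $0$ as $t'\ra0$. Hence $r\le C\sqrt t$, and $R_\infty(t)=\lim_{y\ra\infty}r(t,y)$ is a solution of (\ref{D1}).

Write $\langle f\rangle=\int_\eta^\infty fr^{n-2}e^{-y}dy$. Differentiating (\ref{C4}) in time, and also integrating it by parts, we obtain
\be \label{J4}
\theta\langle r\rangle=\langle1\rangle, \qquad n\langle rr_y\rangle=\langle r^2\rangle=1 \ .
\ee
In particular $\theta(\cdot)$ may be taken continuous.

Let $R(t)$ be either $R_\infty(t)$ or $r(t,y_1)$. In the second case we consider only times for which $k=y_1-\eta(t)$ exceeds a large constant. Then $\langle R-r\rangle>0$. Indeed (\ref{D4}), (\ref{E4}) give $R-r\ge c\sqrt t$ for $\eta+1\le y\le\eta+2$, while the relative contribution of $y>y_1$ is $O(e^{-k})$. Thus $\theta R>1$, and $R$ is increasing. Let $U(t)>0$ satisfy the first of the identities
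\be \label{K4}
\frac{d}{dt}\log U=\frac{2-\theta R}{R^2} \ , \qquad \langle(R-r)^2\rangle=1+R\langle r\rangle(\theta R-2) \ .
\ee
The second identity is a consequence of (\ref{J4}). For $0<r<R$ we introduce the variables
\be \label{L4}
\del=1-\frac rR \ , \qquad z=\frac{Ue^\del}{\del} \ , \qquad {\rm so \ that \ } \ z_y=\frac{Ue^\del\,rr_y}{(R-r)^2} \ .
\ee
This is the transformation of $\S6$ of \cite{cn}, written for (\ref{D1}). Direct computation gives
\be \label{M4}
\frac{\pa}{\pa t}\log z=-\del\,\frac{d}{dt}\log R<0, \qquad \frac{\pa}{\pa t}\log z_y=-\frac{\del}{1-\del}\,\frac{\pa}{\pa t}\log z \ .
\ee
Let $\Ga:[e,\infty)\ra(0,1]$ be the decreasing function inverse to $\del\mapsto e^\del/\del$. For fixed $y$ we may use $z$ in place of time, and (\ref{M4}) becomes
\be \label{N4}
\log\frac{z_y(t)}{z_y(t')} \ = \ \int_{z(t)}^{z(t')}\frac{\Ga(z/U)}{1-\Ga(z/U)}\,\frac{dz}{z} \ , \qquad t'<t \ .
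\ee
The integrand is an increasing function of $U$. If $U$ is replaced by a constant $U_0$, then the integral is equal to $\Ga(z(t)/U_0)-\Ga(z(t')/U_0)$.

We first take $R=r(\cdot,y_1)$ and $U=r_y(\cdot,y_1)/R$. By concavity $U\le1/k$, so $U(t)\ra0$ as $t\ra0$. For fixed $y<y_1$ it follows from (\ref{D4}) that $r_y(t,y)/r_y(t,y_1)\ra1$ as $t\ra0$. Hence $\del\ra0$ and $z_y\ra(y_1-y)^{-2}$.

Suppose that $U(t)$ is the maximum of $U$ on $(0,t]$. Then $\theta(t)R(t)\le2$, so $\langle(R-r)^2\rangle\le1$ by (\ref{K4}). We use (\ref{N4}) with $U_0=U(t)$ and let $t'\ra0$. This gives $z_y(t)\le e^\del(y_1-y)^{-2}$, which is the inequality
\[
Urr_y \ \le \ (R-r)^2/(y_1-y)^2 \ .
\]
We insert this in the identity $n\langle rr_y\rangle=1$ for $y\le\eta+\sqrt k$. The remaining values of $y$ contribute at most $Ce^{-\sqrt k}$, and so
\be \label{O4}
\frac{r_y(t,y_1)}{r(t,y_1)} \ \le \ \frac{n}{(k-\sqrt k)^2\,(1-Ce^{-\sqrt k})} \ , \qquad k=y_1-\eta(t) \ .
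\ee
For general $t$ the maximum of $U$ on $(0,t]$ is attained at a time when $k$ is at least as large. The right side of (\ref{O4}) is decreasing in $k$, so (\ref{O4}) holds whenever $k$ is large.

We next take $R=R_\infty$. By (\ref{D4}) the limit $\al(t)=\lim_{y\ra\infty}g(t,y)/y$ exists, and $g_y\ge\al$. We put
\[
U(t) \ = \ \lim_{y\ra\infty}\frac{y^2r_y(t,y)}{r(t,y)} \ = \ \frac{1}{\al(t)^2R(t)} \ .
\]
Then $U\le n$ by (\ref{O4}), and $U$ satisfies (\ref{K4}). Since $\al\le g(t,\eta+1)$, it follows from (\ref{E4}) that $U_0=\inf U>0$. We also have $R-r=\int_y^\infty g^{-2}\le1/(\al g)$ and $g\ge\al(y-\eta)$. Hence
\[
z_y \ \ge \ (1-\del)e^\del, \qquad \del \ \le \ n/(y-\eta) \ .
\]
For fixed $y$ we conclude that $z\ra\infty$ and $\liminf z_y\ge1$ as $t\ra0$. Now (\ref{N4}) yields
\be \label{P4}
Urr_y \ \ge \ (R-r)^2\exp\big[\Ga(z/U_0)-\Ga(z/U)\big] \ .
\ee

As a function of $\log t\in\R$, the function $U$ is $C^1$ and bounded below. Hence there is a sequence of times along which $U\ra U_0$ and $t\,dU/dt\ra0$. Along this sequence $\langle(R-r)^2\rangle\ra1$ by (\ref{K4}), since $R^2\le Ct$ and $R\langle r\rangle\le C$. The exponential in (\ref{P4}) tends to $1$ uniformly, because $\Ga$ is uniformly continuous in the logarithm of its argument. It follows from (\ref{J4}), (\ref{P4}) that $U_0\ge n$.

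We have shown that $U\equiv n$. Thus $\theta R=2$ and $R=\sqrt{2t}$. The inequality (\ref{P4}) now reads $nrr_y\ge(R-r)^2$. Applying $\langle\cdot\rangle$ to either side gives $1$, so there is equality. With $x=r/R$ this is the equation $dy=nx(1-x)^{-2}dx$, whence $y-\eta=-\log W(x)$. The formula for $\eta(t)$ follows from (\ref{C4}).
\end{proof}

\section{Completion of the Proof of Theorems 1.1 and 1.2}
We define
\be \label{A5}
\tau(y)=\frac12\left(\frac{Me^y}{\mu}\right)^{2/n}, \qquad X(y)=\frac{T(Q(y))}{\tau(y)} \ .
\ee

\begin{lem}
Let $y_k$ be a regular sequence. Then for each $y\in\R$,
\be \label{B5}
X(y_k-y)-1 \ = \ e^{2y/n}\,[X(y_k)-1]+o(1) \ .
\ee
If in addition $X(y_k)\ra1$, then (\ref{F1}) holds along the sequence $t=\tau(y_k)$.
\end{lem}
\begin{proof}
By Proposition 4.1 the limit in Lemma 4.1 is unique, the time translation being fixed by $T_k(0)=0$. Hence the whole sequence converges. In view of (\ref{H3}) and (\ref{I4}) we obtain
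\[
T(Q(y_k-y))-T(Q(y_k)) \ = \ \tau(y_k)\,[e^{-2y/n}-1+o(1)] \ ,
\]
which is (\ref{B5}).

If $X(y_k)\ra1$ then $\tau(y_k)=t_k+o(L_k^2)$. At these times $r(t,Q(y_k+y))$ vanishes for $y<0$ and large $k$. For $y>0$ the ratio $r(t,Q(y_k+y))/\sqrt{2t}$ converges to the solution $x$ of $W(x)=e^{-y}$. Since $s_t=[1+o(1)]r(t,\Psi)$, the first and third limits in (\ref{F1}) follow. The second follows from (\ref{A4}), (\ref{J4}) and (\ref{I4}), on using concavity and (\ref{H3}) to justify dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
By Proposition 3.2 and (\ref{B5}) we have $X(y)-1=e^{-2/n}[X(y-1)-1]+o(1)$ as $y\ra\infty$. Since $X(\cdot)$ is locally bounded, it follows that $X(y)\ra1$. The result is now a consequence of Lemma 5.1.
\end{proof}

To prove Theorem 1.1 we must also control the time which the solution spends at scales that are not regular.

\begin{lem}
There is a constant $C$ such that $\int_0^ZX(y)\,dy\le CZ$ for $Z\ge1$.
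\end{lem}
\begin{proof}
For integers $j\ge j_0$, with $j_0$ large, let $a_j=Q(j)$, $T_j=T(a_j)$ and $\sig_j=\sig(T_j,a_{j+2})$. By (\ref{A4}) we have $r(t,a_{j+2})\le Ce^{j/n}$ for $t\ge T_{j_0}$. Hence
\[
\sig(T_{j+1},a_{j+2}) \ \ge \ \sig_j+ce^{-2j/n}(T_{j+1}-T_j) \ .
\]
From (\ref{B4}) and Corollary 3.1 we also have
\[
\sig(T_{j+1},a_{j+2})-\sig_{j+1} \ \le \ 2\log\left(1+\frac{e_{j+2}}{e_{j+1}}\right) \ \le \ C+2\log\frac{e_{j+2}}{e_{j+1}} \ .
\]
We sum these inequalities over $j_0\le j<J$. Since the $e_j$ are bounded, we obtain
\[
\sum_{j_0\le j<J}e^{-2j/n}(T_{j+1}-T_j) \ \le \ C(\sig_J+J) \ .
\]
By concavity $e^{\sig_J}\le r(T_J,a_{J+2})/e_J$, and Corollary 3.1 gives $e_J\ge e^{-CJ}$. Hence $\sig_J\le CJ$. Summation by parts now yields $\sum_{j_0\le j\le J}e^{-2j/n}T_j\le CJ$, which implies the result.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Existence was proved in Lemma 2.2. Let $G$ be the set of Corollary 3.1. Since $X\ge0$ and $y$ in (\ref{B5}) is arbitrary, the lower limit of $X$ along $G$ is at least $1$.

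Let $\del,y'>0$. If $y\in G$ is large and $X(y)>1+\del$, then (\ref{B5}) gives $X(y-y')\ge\del e^{2y'/n}$. By Lemma 5.2 the set of such $y$ has upper density at most $Ce^{-2y'/n}/\del$. Since $y'$ is arbitrary, this set has density zero. Letting $\del\ra0$ sufficiently slowly, we obtain a set $G'\subset G$ of density one along which $X\ra1$. By Lemma 5.1 the limits (\ref{F1}) hold as $t\ra\infty$ in $\mathcal G=\tau(G')\cap[1,\infty)$. Since $\log\tau(\cdot)$ is an affine function, $\mathcal G$ satisfies (\ref{J1}).
\end{proof}

\end{document}
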